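# RESAMPLING CONTROL OF GENERALIZED ERROR RATES IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ means are tested simultaneously from a sample of size $n$, where $s$ may be far larger than $n$. Lehmann and Romano showed how to control the $k$-FWER, the chance of at least $k$ false rejections, by guarding against the least favorable dependence among the tests. The bootstrap procedures of Romano and Wolf estimate the dependence instead, but the available theory justifies them only when $k$ is of smaller order than $n^{1/8}$. We show that the boundary is $k\approx n$. The procedures have asymptotically exact $k$-FWER for all $k$ up to $n$ divided by a power of $\log(sn)$, provided no statistic has many near duplicates. The correlation matrix may be dense, singular or driven by strong factors. When $k/n\to\infty$, however slowly, the $k$-FWER can tend to one, even for independent bounded data. We also treat the false discovery proportion (FDP). After a vanishing adjustment of the critical values, the bootstrap controls both $P\{FDP>\gamma\}$ and the $k$-FWER, for every $k$ and every correlation matrix.

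**1. Introduction.** When a great many hypotheses $H_1,\ldots,H_s$ are tested, a moderate number of false rejections is often acceptable. One then asks that

$$k\text{-FWER}=P\{\text{at least }k\text{ true hypotheses are rejected}\}\le\alpha. \tag{1}$$

Lehmann and Romano [14] proved that comparing each $p$-value with $k\alpha/s$ achieves (1) under any dependence, and gave a stepdown improvement. They also showed that their constants are the best possible in that generality. For a particular joint distribution, the loss can nevertheless be large. If the tests are independent and $k$ is large, the cutoff could be nearly $k/s$, which is twenty times as large when $\alpha=0.05$.

Romano and Wolf [16] proposed to recover this loss by bootstrapping the $k$th largest test statistic. Their theory keeps $s$ and $k$ fixed, whereas (1) is meant for problems in which both are large. For $k=1$, Chernozhukov, Chetverikov and Kato [4] proved that the bootstrap remains valid when $s$ is exponential in a power of $n$, and sharp rates are now known [6]. Carlson [3] extended the validity to small $k$, and Song and Feng [17] studied asymptotic expansions. The best bound known to us for growing $k$ is that of Ding, Li, Shi, Sun and Zhang [8]. It places no restriction on the correlations and is of order $k^2\{\log^5(sn)/n\}^{1/4}$, so it requires $k=o(n^{1/8})$.

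In this paper we find how large $k$ can be. Theorem 2.1 proves asymptotic exactness for $k$ up to $n/\log^C(sn)$, and Theorem 2.2 shows that $n$ cannot be replaced by anything of larger order. Section 3 gives slightly more cautious procedures, for the FDP as well as the $k$-FWER, which need no condition on $k$ or on the correlations.

To fix notation, let $X_1,\ldots,X_n$ be i.i.d. vectors in $\mathbb R^s$, where $n\ge3$ and $s\ge 2$. Their coordinates have means $\mu_j$, variances $\sigma_j^2>0$ and correlation matrix $\Sigma=(\rho_{jl})$, all unknown. We test $H_j:\mu_j=0$ against $\mu_j\ne0$. The standardized variables $Y_{ij}=(X_{ij}-\mu_j)/\sigma_j$ are assumed to satisfy

$$E\exp(Y_{ij}^2/B^2)\le2 \tag{2}$$

for some $B\ge1$. Put $\ell=\log(sn)$. The letters $C$ and $c$ denote positive absolute constants whose values may change.

Let $\hat\sigma_j^2=n^{-1}\sum_i(X_{ij}-\bar X_j)^2$, and let $e_1,\ldots,e_n$ be independent standard normal multipliers, independent of the data. Define

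$$T_j=\frac{\sqrt n\,\bar X_j}{\hat\sigma_j},\qquad T_j^\circ=\frac{\sqrt n(\bar X_j-\mu_j)}{\hat\sigma_j},\qquad T_j^*=\frac{\sum_ie_i(X_{ij}-\bar X_j)}{\sqrt n\,\hat\sigma_j}. \tag{3}$$

Probability and expectation given the data are written $P^*$ and $E^*$. Under $P^*$, the vector $T^*$ is centered normal, and its covariances are the sample correlations $\hat\rho_{jl}$. Let $S=n^{-1/2}\sum_iY_i$ and $S^*=n^{-1/2}\sum_ie_iY_i$. If $n\ge CB^4\ell$, Bernstein's inequality shows that, with probability at least $1-C/n$,

$$\|T^\circ-S\|_\infty+\|T^*-S^*\|_\infty\le \frac{CB^3\ell}{\sqrt n},\qquad \max_{j,l}|\hat\rho_{jl}-\rho_{jl}|\le CB^2\sqrt{\ell/n}. \tag{4}$$

We compare these vectors with $Z\sim N(0,\Sigma)$. We write $Z_j=\langle v_j,G\rangle$, where the $v_j$ are unit vectors and $G$ is standard normal.

For $x\in\mathbb R^s$, let $q_k(x)$ be the $k$th largest of $|x_1|,\ldots,|x_s|$. Let $\|D^rf\|_1$ be the supremum over $x$ of the sum of the absolute values of all $r$th partial derivatives of $f$. Both later sections use the fact that $q_k$ can be smoothed at a cost that does not depend on $k$. A related smoothing by logistic counts appears in Bao, Bucht and Schnelli [1].

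LEMMA 1.1. *For $k\le s$, real $t$ and $\eta>0$, there is a smooth $f:\mathbb R^s\to[0,1]$ which equals $1$ when $q_k\ge t+\eta$, equals $0$ when $q_k\le t-\eta$, and satisfies*

$$\|D^rf\|_1\le C(\ell/\eta)^r,\qquad r=1,2,3. \tag{5}$$

PROOF. Let $z=(x,-x)$, so that $q_k(x)$ is the $k$th largest coordinate of $z$. With $\beta=\log(16s)/\eta$, put

$$\psi_j=\frac1{1+e^{-\beta(z_j-t)}},\qquad U=\sum_j\psi_j-k+\frac12,\qquad U'=\frac14+\sum_j\psi_j(1-\psi_j).$$

If $q_k\ge t+\eta$, the sum of $1-\psi_j$ over the top $k$ coordinates is at most $1/16$, and hence $U\ge U'$. If $q_k\le t-\eta$, the sum of $\psi_j$ outside the top $k-1$ coordinates is at most $1/8$, and hence $U\le-U'$.

Take $f=g(U/U')$, where $g$ increases smoothly from $0$ at $-1$ to $1$ at $1$. At every point, the absolute $r$th partial derivatives of $U$ and $U'$ sum to at most $C\beta^rU'$. The derivatives of $g$ vanish unless $|U|\le U'$, so (5) follows. □

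We now recall the procedures of [16]. For $J\subset\{1,\ldots,s\}$, let $\hat c_J$ be the $1-\alpha$ quantile of $q_k(T_J^*)$ under $P^*$.

*Step* 1. Reject every $H_j$ with $|T_j|>\hat c_{\{1,\ldots,s\}}$. Stop if there are fewer than $k$ rejections.

*Step* 2. Let $J$ index the hypotheses not yet rejected. Reject those for which $|T_j|>\max_K\hat c_{J\cup K}$, where $K$ ranges over sets of $k-1$ rejected indices. Repeat until nothing more is rejected.

Step 1 alone is the *single-step* procedure, and the two steps together form the *stepdown* procedure. Let $I$ index the true hypotheses. Since $\hat c_J$ increases with $J$, every critical value used up to the $k$th false rejection is at least $\hat c_I$. Therefore, as observed in [16], both procedures satisfy

$$k\text{-FWER}\le P\{q_k(T_I^\circ)>\hat c_I\}, \tag{6}$$

with equality when all the hypotheses are true.

**2. Control of the $k$-FWER.** Our only condition on the dependence limits the number of near duplicates. Let $D\ge1$ be such that

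$$\#\{l:|\rho_{jl}|>1-1/D\}\le D\qquad\text{for every }j. \tag{7}$$

For example, if $|\rho_{jl}|\le0.99$ for all $j\ne l$, then $D=100$ will do, whatever the rank or the eigenvalues of $\Sigma$.

THEOREM 2.1. *There are absolute constants $C_0,C,c$ with the following property. Assume* (2), (7), $k\le s/2$ *and*

$$k\le \frac{n}{(2BD\ell)^{C_0}}. \tag{8}$$

*Put $\delta=C(k/n)^c$.*

(i) *For every $t$,*

$$\begin{aligned}|P\{q_k(T^\circ)>t\}-P\{q_k(Z)>t\}|&\le\delta,\\ E\,|P^*\{q_k(T^*)>t\}-P\{q_k(Z)>t\}|&\le\delta.\end{aligned} \tag{9}$$

(ii) *The single-step procedure has $k$-FWER at most $\alpha+\delta$ for every $\mu$. The same is true of the stepdown procedure whenever at least $2k$ hypotheses are true. If all the hypotheses are true, both procedures satisfy $|k\text{-FWER}-\alpha|\le\delta$.*

REMARK 2.1. The event $\{q_k>t\}$ says that at least $k$ coordinates exceed $t$ in absolute value. We replace this count by a smooth sum. Condition (7) makes the individual replacement errors almost uncorrelated, so their total is small compared with the spread of the count. We then divide the smooth sum by a norm of all its derivatives. After this normalization, Lindeberg's replacement argument has error of order $\sqrt{k/n}$, apart from logarithms.

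The proof needs five lemmas. For a fixed $t>0$, write

$$N(y)=\#\{j:|Z_j|>y\},\qquad \nu(w)=\#\{j:\big||Z_j|-t\big|\le w\}.$$

The first two lemmas hold for every $\Sigma$.

LEMMA 2.1. *Let $0<w\le\min(t,1)$, $0<\eta<w/4$ and $a\ge1$. Then*

$$P\{|q_k(Z)-t|\le\eta,\ \nu(w)\le a\}\le \frac{C\eta\sqrt a\,\ell}{tw}+\frac Cn, \tag{10}$$

$$P\{N(t+w)\le a\le\nu(w)\}\le Cw\sqrt\ell. \tag{11}$$

*Consequently,*

$$P\{|q_k(Z)-t|\le\eta\}\le C\Big\{\frac{\eta\sqrt k\,\ell}{tw}+w\sqrt\ell+\frac1n\Big\}. \tag{12}$$

PROOF. Let $\tau=w^2/(64\ell)$. Write $G=\sqrt{1-\tau}\,G'+\sqrt\tau\,G''$ with $G',G''$ independent standard normal vectors, and put $x_j=\sqrt{1-\tau}\langle v_j,G'\rangle$. Let $\Pi_J$ be the projection onto the span of $\{v_j:j\in J\}$. By normal and chi-squared tail bounds and a union bound, with probability at least $1-C/n$,

$$\|Z-x\|_\infty\le w/4\quad\text{and}\quad|\Pi_JG'|^2\le C|J|\ell\ \text{ for all }J.$$

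Take $J=\{j:||x_j|-t|\le w/2\}$, which depends only on $G'$. Suppose these bounds hold and the event in (10) occurs. Then $|J|\le a$, and $q_k(Z)$ is the $k_1$th largest of the numbers $\operatorname{sign}(x_j)Z_j$, $j\in J$. Here $k_1=k-\#\{j\notin J:|x_j|>t\}$ also depends only on $G'$.

The unit vector $u=\Pi_JG'/|\Pi_JG'|$ satisfies

$$\operatorname{sign}(x_j)\langle v_j,u\rangle=\frac{|\langle v_j,G'\rangle|}{|\Pi_JG'|}\ge\frac{ct}{\sqrt{a\ell}},\qquad j\in J.$$

Condition on $G'$ and on the component of $G''$ orthogonal to $u$. The order statistic just described increases at a rate of at least $ct\sqrt{\tau/(a\ell)}$ in the standard normal variable $\langle G'',u\rangle$. This proves (10).

For (11), retain each index independently with probability $1/(2a)$. On the event in (11), the largest retained $|Z_j|$ lies in $[t-w,t+w]$ with conditional probability at least $(1-e^{-1/2})/2$. For any fixed nonempty set of indices, the largest $|Z_j|$ lies in that interval with probability at most $Cw\sqrt{\log(2s)}$, by Theorem 3 of [5]. This gives (11). Taking $a=k$ in (10) and (11) gives (12). □

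REMARK 2.2. By (12), $q_k(Z)$ is spread over a range of order at least $k^{-1/2}$, apart from logarithms, as it is under independence. The inequality of Kozbur [13] gives $k^{-1}$.

For a sum $V(x)=b+\sum_jh(x_j)$, define the tensors

$$V^{[r]}(x)=\sum_jh^{(r)}(x_j)\,v_j^{\otimes r},\qquad r\ge1.$$

Thus $V^{[r]}(Z)$ is the $r$th derivative of $V(Z)$ with respect to $G$. We write $|\cdot|$ for the Euclidean norm of a tensor. The next lemma adapts an argument of Kane [10] for Gaussian polynomials. Its iteration over higher derivatives is also used by Kelley and Meka [11].

LEMMA 2.2. *Suppose $L\ge1$ and $\sup|h^{(r)}|\le C(3L)^r$ for all $r\ge0$. Let $0<\varepsilon<1$ and $0<\lambda\le c\varepsilon(L\ell)^{-3}$. Let $\tilde Z=\sqrt{1-\tau}\,Z+\sqrt\tau\,Z'$, where $Z'$ is an independent copy of $Z$ and $\sqrt\tau\le\lambda$. Each of the following holds with probability at least $1-\varepsilon-C/n$:*

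$$\sum_{r\ge1}\lambda^r|V^{[r]}(Z)|\le|V(Z)|+1, \tag{13}$$

$$|V(\tilde Z)|\le2|V(Z)|+1. \tag{14}$$

PROOF. First let $p$ be a polynomial of degree at most $d$, and let $G'$ be an independent copy of $G$. The function $P(\theta)=p(G\cos\theta+G'\sin\theta)$ equals $e^{-id\theta}Q(e^{i\theta})$ for a polynomial $Q$ of degree at most $2d$. We may suppose $Q\not\equiv0$.

For $0<a<1$ and uniform $\theta$, the point $e^{i\theta}$ is at distance at least $2a$ from every root of $Q$ with probability at least $1-Cda$. In that case $|P'/P|\le3d/a$ on $[\theta-a,\theta+a]$. Choose $a=c\varepsilon/d$ and use the rotation invariance of $(G,G')$. With probability at least $1-\varepsilon$,

$$|\langle\nabla p(G),G'\rangle|\le Cd^2\varepsilon^{-1}|p(G)|,\qquad |p(G\cos\phi+G'\sin\phi)|\le2|p(G)|$$

for all $|\phi|\le c\varepsilon/d^2$.

For a vector of polynomials $U$, apply the first inequality to $\langle\Gamma,U\rangle$, where $\Gamma$ is an independent standard normal vector. Given $G$, the form $\langle\Gamma,(\nabla U)G'\rangle$ has second moment $|\nabla U|^2$ and fourth moment at most $9|\nabla U|^4$. Its absolute value is therefore at least $|\nabla U|/2$ with probability at least $1/16$. Also, $|\langle\Gamma,U\rangle|>6|U|$ has probability at most $1/36$. It follows that

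$$P\{|\nabla U(G)|>Cd^2\varepsilon^{-1}|U(G)|\}\le32\varepsilon.$$

Use this for $U=\nabla^rp$, $0\le r<d$, with $\varepsilon/(32d)$ in place of $\varepsilon$. If $\lambda\le c\varepsilon d^{-3}$, then $\sum_{r\ge1}\lambda^r|\nabla^rp(G)|\le|p(G)|$ with probability at least $1-\varepsilon$.

Finally, let $h_d$ be the Taylor polynomial of $h$ at $0$ of degree $d=\lceil CL\ell\rceil$. Since $\lambda\le1/(6L)$, Taylor's theorem gives, for $|y|\le2\sqrt\ell$,

$$\sum_{r\ge0}\lambda^r|(h-h_d)^{(r)}(y)|\le C2^{-d}e^{12L\sqrt\ell}\le\frac1{4s}.$$

All coordinates of $Z$ and $\tilde Z$ lie in this range with probability at least $1-C/n$. The lemma follows on taking $p(G)=b+\sum_jh_d(Z_j)$. □

For the rest of the proof of Theorem 2.1, put $\Lambda=(n/k)^{1/C_0}$, so that $\Lambda\ge2BD\ell$, and fix $t\in[1/\Lambda,\Lambda]$. Call a number *moderate* if it lies between $\Lambda^{-C}$ and $\Lambda^C$. We shall choose a bounded number of moderate parameters in succession. The exponent for each depends only on the earlier exponents, and never on $C_0$. We fix $C_0$ last. Thus $n/k$, and each fixed positive power of $n$ that occurs below, may be assumed to exceed any moderate number we need. The letter $M$ denotes a large moderate number whose value may change.

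For $0<w\le1$, define the smooth local count

$$A_w(x)=1+\sum_j\Big\{\operatorname{sech}\frac{x_j-t}{w}+\operatorname{sech}\frac{x_j+t}{w}\Big\}.$$

Writing $\partial_y$ for the derivative in the direction $y$, we have, for $r\le3$,

$$\begin{gathered}1+\nu(w)/2\le A_w(Z)\le3\{1+\nu(w\ell)\},\\ A_w(x+y)\le e^{\|y\|_\infty/w}A_w(x),\qquad|\partial_y^rA_w|\le C(\|y\|_\infty/w)^rA_w.\end{gathered} \tag{15}$$

Fix an even kernel $\kappa$ whose Fourier transform $\hat\kappa$ equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\hat\kappa^{(m)}|\le C^{m+1}(m!)^2$. The usual cutoff built from $e^{-1/x}$ has these properties. On $[-2,2]$, the $m$th derivative of $\xi^r$ is at most $m!\,3^r$ in absolute value. Integrating by parts $m$ times, with $m$ of order $\sqrt{|y|}$, therefore gives

$$|\kappa^{(r)}(y)|\le C3^re^{-c\sqrt{|y|}},\qquad r\ge0. \tag{16}$$

Put $\kappa_L(y)=L\kappa(Ly)$.

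Call a random vector $Y$ *admissible* if it has mean zero and covariance $\Sigma$, and $E\exp\{|Y_j|/(4B)\}\le2$ for every $j$. The vectors $Y_i$, $e_iY_i$ and $Z$ are all admissible.

LEMMA 2.3. *Given moderate $w\le\min(t,1)/2$ and $\varepsilon$, there is a moderate $M$ such that the following holds for every moderate $L\ge M$. Let $\varphi$ be the indicator of $\{|y|>t\}$, in which case put $\eta=\infty$. Alternatively, let it be the indicator of $\{t_1<|y|\le t_1+\eta\}$, with both endpoints in $[t-w,t+w]$. Let $\bar S$ be the normalized sum of $n'$ i.i.d. admissible vectors, where $n\le n'\le n^2$. Then, with probability at least $1-\varepsilon$,*

$$\Big|\sum_j(\varphi-\varphi*\kappa_L)(\bar S_j)\Big|\le M\Big\{\sqrt{\zeta A_w(\bar S)}+\frac{A_w(\bar S)}{\sqrt{n'}}\Big\}, \tag{17}$$

*where $\zeta=\min(\eta,1/L)+1/\sqrt{n'}$.*

PROOF. Write $\bar S=x+U$, where $U$ consists of the last $\tau n'$ summands. By Bernstein's inequality, we can choose a moderate $\tau$ for which $P\{\|U\|_\infty>w\}\le1/n$. Condition on $x$, and let $J=\{j:||x_j|-t|\le3w\}$. Then $|J|\le CA_w(x)$.

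If $\|U\|_\infty\le w$, then $A_w(x)\le eA_w(\bar S)$. In that case (16) also shows that the indices outside $J$ contribute at most $Cse^{-c\sqrt{Lw}}\le1/n$ to (17). It remains to consider $J$.

The Berry–Esseen theorem gives, for $f\ge0$ with total variation $\operatorname{TV}(f)$,

$$Ef(x_j+U_j)\le C\tau^{-1/2}\Big\{\int f+\frac{B^3\operatorname{TV}(f)}{\sqrt{n'}}\Big\}. \tag{18}$$

Let $L'=c\sqrt{n'}/(B^3D)$, which exceeds $L$. The function $|\varphi-\varphi*\kappa_{L'}|$ has integral at most $C/L'$ and total variation at most $C$. By (18), the sum of its values over $J$ has conditional mean at most $MA_w(x)/\sqrt{n'}$.

The remaining part is $\chi=\varphi*\kappa_{L'}-\varphi*\kappa_L$. Its Fourier transform is supported on $L\le|\xi|\le2L'$ and is bounded by $C\min(\eta,1/|\xi|)$. Thus $\int\chi^2\le C\min(\eta,1/L)$ and $\operatorname{TV}(\chi^2)\le C$, so (18) gives $E\chi^2(x_j+U_j)\le M\zeta$.

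Suppose now that $|\rho_{jl}|\le1-1/D$ and that $\xi,\xi'$ lie in the support of $\hat\chi$. For one summand $Y$, the variable $\xi Y_j+\xi'Y_l$ has variance $v\ge(\xi^2+\xi'^2)/D$. Its third absolute moment is at most $CB^3DL'v$. By the choice of $L'$, its characteristic function at $1/\sqrt{n'}$ has modulus at most $e^{-v/(4n')}$. Fourier inversion yields

$$|E\chi(x_j+U_j)\chi(x_l+U_l)|\le C\ell^2e^{-\tau L^2/(2D)}\le(sn)^{-2}.$$

By (7) there are at most $D|J|$ other pairs, and for these we use the Cauchy–Schwarz inequality. The conditional second moment of $\sum_{j\in J}\chi(\bar S_j)$ is therefore at most $M\zeta A_w(x)$. Markov's inequality proves (17). No value of $M$ in this argument depends on $L$. □

Next we show that the coordinates of $Z$ are unlikely to avoid a short interval next to $t$. Put $N_+=N(t)-N(t+\eta)$ and $N_-=N(t-\eta)-N(t)$.

LEMMA 2.4. *Given moderate $w\le\min(t,1)/2$ and $\varepsilon$, there are moderate $w'<w$ and $M$ such that, for each $0<\eta\le w'$ and either sign,*

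$$P\Big\{\nu(w)\le n,\ \ \eta\,\nu(w')>M\big(N_\pm+1+\sqrt{\eta\,\nu(w)}\big)\Big\}\le\varepsilon. \tag{19}$$

PROOF. Let $\varphi$ be the indicator that defines $N_\pm$, and put $\varepsilon_1=c\varepsilon/D$. Apply Lemma 2.3 with $w/\ell$, $\varepsilon_1$ and $n'=n^2$ normal summands. Fix a permitted $L$, and let $V(x)=\sum_j\varphi*\kappa_L(x_j)$. By (16), Lemma 2.2 applies to $V$.

Choose a moderate $w'=\sqrt\tau$ so small that (14) applies with $\varepsilon_1$, that $w'(t+1)\le1$, and that $4w'\sqrt\ell\le w/\ell$. Then $\|\tilde Z-Z\|_\infty\le w/\ell$ with probability at least $1-C/n$. Let $\tilde N_\pm$ be the count computed from $\tilde Z$. Combining (14), (15) and (17), the last for both $Z$ and $\tilde Z$, we obtain

$$P\{\nu(w)\le n,\ \tilde N_\pm>\Theta\}\le C\varepsilon_1,\qquad\Theta=2N_\pm+M\big(1+\sqrt{\eta\nu(w)}\big). \tag{20}$$

Now condition on $Z$. Among the $\nu(w')$ indices with $||Z_j|-t|\le w'$, let $H$ count those for which $\operatorname{sign}(Z_j)\tilde Z_j$ falls in the interval defining $N_\pm$. Each of these variables is normal with standard deviation $w'$ and mean within $2w'$ of $t$. Hence $m=E(H\mid Z)\ge c\eta\nu(w')/w'$.

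A pair with $|\rho_{jl}|\le1-1/D$ has joint density at most $\sqrt D/w'^2$. Therefore, by (7),

$$E(H^2\mid Z)\le Dm+C\sqrt D\,m^2.$$

If $m>2\Theta$, then $m\ge1$, and the Paley–Zygmund inequality gives $P\{H>\Theta\mid Z\}\ge c/D$. Since $H\le\tilde N_\pm$, (20) implies

$$P\{\nu(w)\le n,\ m>2\Theta\}\le CD\varepsilon_1\le\varepsilon.$$

This proves (19). □

LEMMA 2.5. *There are moderate $w\le\Lambda^{-3}$ and $\theta\le1/216$ such that, with $A=A_w$ and $R=\sqrt A+A/\sqrt k$,*

$$P\big\{A(Z)\ge n^{1/10},\ |N(t)-k+\tfrac12|\le6\theta R(Z)\big\}\le C/\Lambda. \tag{21}$$

PROOF. Let $w_0=\Lambda^{-3}$. For $i=0,\ldots,10$, obtain $w_{i+1}$ from $w_i$ by Lemma 2.4 with $\varepsilon=\Lambda^{-3}$. Put $w=w_{11}/\ell$ and $\nu_i=\nu(w_i)$. For each such $i$ and each power of two $a\le2s$, put

$$\eta(i,a)=w_{i+1}\Lambda^{-5}a^{-1/2}.$$

We discard the following events, for all these $i$ and $a$:

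- the event in (11), with width $w_0$;
- the event in (10), with width $w_{i+1}$ and $\eta=\eta(i,a)$;
- the two events in (19), with width $w_i$ and $\eta=\eta(i,a)$.

Their total probability is at most $C/\Lambda$. Suppose that none of them occurs but that the event in (21) does. We derive a contradiction for small $\theta$.

No power of two lies between $N(t)$ and $\nu_0$, so $\nu_0\le2N(t)+2$. By (15), $R\le2A\le18\{N(t)+1\}$. The inequality in (21) then gives $N(t)\le3k$. Consequently,

$$\nu_0\le8k\le n,\qquad A\le27k,\qquad R\le7\sqrt A.$$

Also $\nu_{11}\ge A/4>n^{1/20}$. Since $(3/4)^{11}<1/20$, there must be an $i\le10$ with $\nu_i\le\nu_{i+1}^{4/3}$. Choose $a$ with $a/2<\nu_{i+1}\le a$, and let $\eta=\eta(i,a)$. As the events in (19) do not occur,

$$\min(N_+,N_-)\ge\frac{\eta a}{2M}-1-a^{5/12}\ge\frac{\sqrt a}{M'}$$

for a moderate $M'$. The last step uses $a>n^{1/20}$.

As the event in (10) does not occur, $|q_k(Z)-t|>\eta$. Hence either $N(t)\ge k+N_+$ or $N(t)\le k-1-N_-$. In both cases, since $a\ge A/4$,

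$$|N(t)-k+\tfrac12|\ge\frac{\sqrt A}{2M'}\ge\frac{R}{14M'}.$$

This is a contradiction if $\theta<1/(84M')$. □

PROOF OF THEOREM 2.1. We construct smooth upper and lower approximations to the indicator of $\{q_k>t\}$ and compare their expectations.

*The approximations.* Take $w,\theta,A,R$ from Lemma 2.5. Let $\varphi$ be the indicator of $\{|y|>t\}$, and put

$$h=\varphi*\kappa_L,\qquad V(x)=\sum_jh(x_j)-k+\tfrac12.$$

The number $M$ in Lemma 2.3 does not depend on $L$. We can therefore choose a moderate $L$ such that, for each of $x=S,S^*,Z$, with probability at least $1-1/\Lambda$,

$$\big|\#\{j:|x_j|>t\}-k+\tfrac12-V(x)\big|\le\theta R(x). \tag{22}$$

We also take $Lw\ge C\ell^2$, so that (16) gives

$$\sum_j|h^{(r)}(x_j)|\le C(3L)^rA(x),\qquad r\ge1. \tag{23}$$

Choose a moderate $\lambda\le1/(6L)$ as in Lemma 2.2, with $\varepsilon=1/\Lambda$. Define a map into a Hilbert space by

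$$W(x)=\big(V(x),\ R(x),\ \lambda V^{[1]}(x),\ \lambda^2V^{[2]}(x),\ \ldots\big).$$

By (23) it is smooth, and $|W|\ge R\ge1$.

Let $g^+$ increase smoothly from $0$ at $-2\theta$ to $1$ at $-\theta$. Let $g^-$ do so between $\theta$ and $2\theta$, and $g_0$ between $1$ and $2$. Let $f^\pm$ be the functions of Lemma 1.1 with $\eta=n^{-1/10}$ and threshold $t\mp\eta$. Define $F^\pm=F_1^\pm+F_2^\pm$, where

$$F_1^\pm=g_0(A/n^{1/10})\,g^\pm(V/|W|),\qquad F_2^\pm=\{1-g_0(A/n^{1/10})\}f^\pm.$$

Whenever (22) holds,

$$F^-(x)\le I\{q_k(x)>t\}\le F^+(x). \tag{24}$$

We claim that

$$E\{F^+(Z)-F^-(Z)\}\le C/\Lambda. \tag{25}$$

If $F_2^+(Z)\ne F_2^-(Z)$, then $\nu(w)\le4n^{1/10}$ and $|q_k(Z)-t|\le2n^{-1/10}$. By (10), this has probability at most $Mn^{-1/20}\le1/\Lambda$.

If $F_1^+(Z)\ne F_1^-(Z)$, then $A\ge n^{1/10}$ and $|V|\le2\theta|W|$. On the event (13) we have $|W|\le2|V|+2R$, so $|V|\le5\theta R$. Together with (22), this is the event in (21). The claim follows.

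*The comparison.* Choose a moderate $b$ such that $P\{\|Y\|_\infty>b\}\le n^{-10}$ for every admissible $Y$. If $\|y\|_\infty\le b$, then (15), (23) and $A\le\sqrt k\,R$ give

$$|\partial_y^rW(x)|\le M\sqrt k\,|W(x)|,\qquad r=1,2,3. \tag{26}$$

The first derivative is much smaller in mean square. For admissible $Y$, and with $V^{[0]}=V$,

$$E|\partial_YV^{[r]}(x)|^2=\sum_{j,l}h^{(r+1)}(x_j)h^{(r+1)}(x_l)\rho_{jl}^{r+1}=|V^{[r+1]}(x)|^2.$$

Multiplying by $\lambda^{2r}$ and summing over $r\ge0$ gives at most $\lambda^{-2}|W(x)|^2$. The coordinate $R$ satisfies $|\partial_yR|\le MR$ by (15). Thus $u(x,y)=1+|\partial_yW(x)|/|W(x)|$ satisfies, for every $x$,

$$E\big[u(x,Y)^2;\ \|Y\|_\infty\le b\big]\le M. \tag{27}$$

Fix $x$ and $y$ with $\|y\|_\infty\le b$, and write $u=u(x,y)$. Consider the segment $x+zy$, $0\le z\le n^{-1/2}$. Because $M\sqrt{k/n}\le1/2$, (26) shows that $|W|$ stays within a factor of two of $|W(x)|$ on the segment, and that $|\partial_yW|\le u|W(x)|$ there.

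As a function of $W$, the quantity $g^\pm(V/|W|)$ is homogeneous of degree zero. Its $r$th derivative has norm at most $C(\theta|W|)^{-r}$ for $r\le3$. Also, $1\le u\le M\sqrt k$. The chain rule and (15) now show that $F=F_1^\pm$ satisfies, along the segment,

$$|\partial_yF|\le Mu,\qquad|\partial_y^2F|\le M(u^2+\sqrt k),\qquad|\partial_y^3F|\le M\sqrt k\,u^2. \tag{28}$$

For $F=F_2^\pm$, (5) and (15) give $|\partial_y^rF|\le Mn^{r/10}$.

Replace the summands of $S$, one at a time, by normal vectors with the same covariance. At each replacement, expand $F$ to second order about the sum $x$ of the other terms. The expectations of the two Taylor polynomials agree. When $\|Y\|_\infty>b$, the remainder is at most $Mn(1+\|Y\|_\infty^2)$, by rescaling the derivative bounds. Such terms contribute at most $1/n$ in total. The other remainders are controlled by (27) and the bounds on the third derivative. For each of the four functions $F_1^\pm,F_2^\pm$, we conclude that

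$$|EF(S)-EF(Z)|\le M\big(\sqrt{k/n}+n^{-1/5}\big)\le\Lambda^{-2}. \tag{29}$$

The same proof applies to $S^*$.

*The bootstrap.* Form $S^{**}$ from the same data and an independent set of multipliers $e_i'$. The vectors $(e_iY_i,e_i'Y_i)$ are i.i.d., and their two halves are admissible and uncorrelated. The product $F(x)F(x')$ obeys the same derivative bounds as $F$, with $u$ replaced by the sum of its two values. The argument for (29) therefore gives

$$E\{E^*F(S^*)\}^2=EF(S^*)F(S^{**})=\{EF(Z)\}^2+O(\Lambda^{-2}).$$

Hence $E|E^*F(S^*)-EF(Z)|\le C/\Lambda$. By (24) and (25), we have proved (9) with error $C/\Lambda$ and with $S,S^*$ in place of $T^\circ,T^*$.

By (4), passing to $T^\circ,T^*$ moves the threshold by at most $CB^3\ell/\sqrt n$, outside an event of probability $C/n$. For $2/\Lambda\le t\le\Lambda-1$, this costs at most $C/\Lambda$, by (12) with $w=\Lambda^{-2}$.

Since $k\le s/2$, the event $q_k(Z)\le y$ forces half of the $|Z_j|$ to be at most $y$. Markov's inequality bounds its probability by $2y$. Also, $P\{q_k(Z)>\Lambda-1\}\le C/\Lambda$. The other values of $t$ are thus covered by monotonicity, and (i) is proved.

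*The level.* Write $\hat c=\hat c_{\{1,\ldots,s\}}$. The distribution of $q_k(Z)$ is continuous, so we may choose $t_1,t_2$ with

$$P\{q_k(Z)>t_1\}=\alpha+\Lambda^{-1/2},\qquad P\{q_k(Z)>t_2\}=\alpha-\Lambda^{-1/2}.$$

If either right-hand side is outside $(0,1)$, the corresponding half of (30) below is trivial. By (9) and Markov's inequality, $t_1\le\hat c\le t_2$ with probability at least $1-C\Lambda^{-1/2}$. Therefore

$$|P\{q_k(T^\circ)>\hat c\}-\alpha|\le C\Lambda^{-1/2}. \tag{30}$$

If the single-step procedure makes $k$ false rejections, then $q_k(T^\circ)>\hat c$. For the stepdown procedure, apply (30) to the coordinates in $I$ and use (6). Exactness follows from the case of equality in (6). Thus (ii) holds with $c=1/(2C_0)$. □

One may ask whether (8) reflects only the method of proof. The next result shows that, logarithms aside, it does not.

THEOREM 2.2. *Let the $X_{ij}$ be independent and uniform on $\{-1,1\}$, so that all the hypotheses are true, $B=2$ and $D=1$. Suppose $s/n\to\infty$ and $s\le n^2$. There are integers $k$, with $k\le s/2$ for large $n$, for which the $k$-FWER of both procedures tends to one at every fixed level $\alpha\in[0.05,1)$.*

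PROOF. Write $\bar\Phi$ for the standard normal survival function. Let $y_n$ be a possible value of $S_1$ nearest to $0.7$, and put

$$y_n'=y_n-0.9/\sqrt n,\qquad k=\lceil2s\bar\Phi(y_n')\rceil.$$

Then $k/s\to2\bar\Phi(0.7)<1/2$. The normal approximation with continuity correction ([9], Section XVI.4) gives

$$P\{|S_1|\ge y_n\}=2\bar\Phi(y_n-n^{-1/2})+o(n^{-1/2})\ge k/s+c/\sqrt n.$$

Since $s/n\to\infty$ and $|T_j|\ge|S_j|$, Chebyshev's inequality shows that $P\{q_k(T)\ge y_n\}\to1$.

The bootstrap does not reproduce this lattice effect, because random weights smooth a sum, as in Klartag and Sodin [12]. Put $b_i=(e_i-\bar e)/\sqrt n$. Then $T_j^*=\hat\sigma_j^{-1}\sum_ib_iX_{ij}$, and $\max_j|\hat\sigma_j^{-1}-1|=O_P(n^{-1}\log n)$. Given the multipliers, the sums $\sum_ib_iX_{ij}$ are i.i.d. with characteristic function $\prod_i\cos(\xi b_i)$.

With probability tending to one, for all $|\xi|\le n^{1/3}$, this product differs from $e^{-\xi^2|b|^2/2}$ by at most $C\xi^4(\sum_ib_i^4)e^{-\xi^2|b|^2/2}$. Here $\sum_ib_i^4=O_P(1/n)$. For larger $|\xi|$, use

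$$|\cos x\cos y|\le\{1+|\cos(x-y)|\}/2.$$

The differences $b_{2i}-b_{2i-1}$ are independent $N(0,2/n)$ variables, so $E\prod_i|\cos(\xi b_i)|\le e^{-c\min(n,\xi^2)}$. By Esseen's smoothing inequality with cutoff $n$, the conditional law of each sum is within $O_P(1/n)$ of $N(0,|b|^2)$ in Kolmogorov distance.

The empirical distribution of the $s$ sums has a further error of $O_P(s^{-1/2})$. Hence

$$q_k(T^*)=|b|\,y_n'+o_P(n^{-1/2}).$$

The variable $\sqrt{2n}(|b|-1)$ is asymptotically standard normal and is independent of the data. It follows that, in probability,

$$\sqrt n(\hat c_{\{1,\ldots,s\}}-y_n)\to-0.9+\frac{0.7\,\bar\Phi^{-1}(\alpha)}{\sqrt2}<-0.08.$$

Thus Step 1 makes at least $k$ rejections with probability tending to one. □

**3. Control of the false discovery proportion.** The FDP is the fraction of the rejections that are false, and is taken to be $0$ when nothing is rejected. As in [14], we wish to keep $P\{FDP>\gamma\}$ below $\alpha$ for a given $\gamma\in(0,1)$. The relevant value of $k$ now depends on the data. Delattre and Roquain [7] showed that using $k$-FWER critical values at such a random $k$ can fail. We therefore calibrate all the order statistics together, as Meinshausen [15] and Blanchard, Neuvial and Roquain [2] do under randomization hypotheses or known dependence. Condition (7) is not assumed in this section.

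Fix continuous nonincreasing functions $G_1,\ldots,G_s:\mathbb R\to[0,1]$. The choice $G_k(t)=\min\{1,2s\bar\Phi(t)/k\}$ corresponds to the Lehmann–Romano cutoffs $k\alpha/s$. Define

$$Q_u(x)=\min_kG_k(q_k(x)-u),\qquad\hat\beta=\sup\{\beta:P^*\{Q_0(T^*)<\beta\}\le\alpha\}.$$

Given $0<\eta\le1$, let $r$ be the largest $i$ for which

$$G_{\lfloor\gamma i\rfloor+1}(q_i(T)-\eta)<\hat\beta, \tag{31}$$

with $r=0$ if there is none. Reject the $r$ hypotheses with the largest $|T_j|$.

THEOREM 3.1. *Assume* (2), *let $\Sigma$ be arbitrary, and put $\Delta=B^3\ell^8/(\eta^3\sqrt n)$.*

(i) *The procedure* (31) *satisfies $P\{FDP>\gamma\}\le\alpha+C\Delta$ for every $\mu$.*

(ii) *If each $\hat c_J$ is replaced by $\hat c_J+\eta$, both procedures of Section* 1 *have $k$-FWER at most $\alpha+C\Delta$, for every $\mu$ and every $k\le s$.*

For instance, $\eta=n^{-1/8}$ gives an error of order $B^3\ell^8n^{-1/8}$, which does not involve $k$. The proof rests on an approximation for all the order statistics at once. Given $t_1,\ldots,t_s\in[-\infty,\infty]$, let

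$$\mathcal E_u=\{x:q_k(x)>t_k+u\text{ for some }k\}.$$

LEMMA 3.1. *For all $t_1,\ldots,t_s$,*

$$P\{T^\circ\in\mathcal E_{\eta/2}\}\le P\{Z\in\mathcal E_0\}+C\Delta,\qquad P\{Z\in\mathcal E_{\eta/2}\}\le P\{T^\circ\in\mathcal E_0\}+C\Delta.$$

*With probability at least $1-C/n$, both inequalities hold simultaneously for all $t_1,\ldots,t_s$ when the law of $T^\circ$ is replaced by the law of $T^*$ under $P^*$.*

PROOF. We may suppose that $C\Delta\le1$, so that (4) applies and its first bound is at most $\eta/6$. We may also suppose that no $t_k$ is $-\infty$, and we omit those equal to $+\infty$.

By Lemma 1.1, choose $f_k$ equal to $0$ when $q_k\le t_k+\eta/6$ and to $1$ when $q_k\ge t_k+\eta/3$. With $g_0$ as in Section 2, put

$$F=g_0\Big(\frac1\ell\log\sum_ke^{2\ell f_k}\Big).$$

Then $F=1$ on $\mathcal E_{\eta/3}$ and $F=0$ outside $\mathcal E_{\eta/6}$. Differentiating the logarithm produces weighted averages over $k$ of products of derivatives of the $2\ell f_k$. Hence (5) gives $\|D^rF\|_1\le C(\ell^2/\eta)^r$ for $r\le3$.

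Since $E\|Y_1\|_\infty^3\le CB^3\ell^{3/2}$, Lindeberg's argument gives $|EF(S)-EF(Z)|\le C\Delta$. Interpolation between two normal laws gives

$$|E^*F(T^*)-EF(Z)|\le\tfrac12\|D^2F\|_1\max_{j,l}|\hat\rho_{jl}-\rho_{jl}|.$$

The assertions now follow from (4). □

PROOF OF THEOREM 3.1. Suppose $FDP>\gamma$, and let $k=\lfloor\gamma r\rfloor+1$. At least $k$ true hypotheses have $|T_j|\ge q_r(T)$, so $q_k(T^\circ)\ge q_r(T)$. By (31), this implies $Q_\eta(T^\circ)<\hat\beta$.

For each $\beta$, the set $\{Q_u<\beta\}$ has the form $\mathcal E_u$, with thresholds that do not depend on $u$. Let $C_1$ be the constant in Lemma 3.1. We may suppose $\alpha+C_1\Delta<1$. Let $\beta_0$ be the largest $\beta$ with

$$P\{Q_{\eta/2}(Z)<\beta\}\le\alpha+C_1\Delta.$$

With probability at least $1-C/n$, Lemma 3.1 gives $P^*\{Q_0(T^*)<\beta\}>\alpha$ for all $\beta>\beta_0$, and hence $\hat\beta\le\beta_0$. A second use of the lemma yields

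$$P\{FDP>\gamma\}\le P\{Q_\eta(T^\circ)<\beta_0\}+C/n\le\alpha+2C_1\Delta+C/n.$$

This proves (i).

For (ii), suppose $|I|\ge k$, and let $t_0$ satisfy $P\{q_k(Z_I)>t_0\}=\alpha+2C_1\Delta$. We may assume this number is less than one. Lemma 3.1, applied to the coordinates in $I$ with one finite threshold, shows that $\hat c_I\ge t_0-\eta/2$ with probability at least $1-C/n$. It also shows that

$$P\{q_k(T_I^\circ)>t_0+\eta/2\}\le\alpha+3C_1\Delta.$$

The argument for (6) completes the proof. □

REMARK 3.1. For arbitrary $\Sigma$, no adjustment is needed when $k\le s/2$, $B$ is bounded and $k\ell^C=o(n^{1/3})$. In that range one can choose $\eta$ so that both $\Delta$ and $\eta\sqrt k\,\ell^{3/2}$ tend to zero. Lemma 3.1 and (12) then give (9), and hence (30), with vanishing error. The range $k=o(n^{1/8})$ is thus enlarged even without (7).

**4. Conclusions.** The bootstrap can adapt $k$-FWER critical values to unknown dependence when the number of tests is exponential in a small power of $n$ and the number of tolerated false rejections is almost $n$. Beyond $n$, the unadjusted procedures can fail completely. A vanishing adjustment restores control for every $k$, and also gives control of the FDP, under any correlation matrix.

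We have not optimized the exponents in Theorem 2.1, and the example in Theorem 2.2 has $k$ proportional to $s$. We do not know whether condition (7) can be removed throughout the range (8).
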